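# The Exact Cost of Dominant Strategies for Budget-Constrained Agents

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study ex post individually rational mechanisms for single-parameter agents with hard budgets, under an arbitrary downward-closed feasibility constraint. We determine exactly how well dominant strategy mechanisms can approximate the optimal Bayesian revenue: the worst-case factor is $4/3$ for public budgets and $e$ for private budgets. The upper bounds hold for all distributions, even when an agent's value and budget are correlated. The lower bounds hold against every dominant strategy mechanism, even when values and budgets are independent. Chawla, Malec and Malekian obtained the factors $2$ and $3(1+e)$, the latter for matroids and monotone hazard rate distributions. We also show that their bicriteria bound for welfare is exactly tight, so that welfare admits no constant approximation in dominant strategies.

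# 1 Introduction

When agents have one-dimensional values and quasilinear utilities, a seller loses nothing by insisting on dominant strategies [12, 14]. Budgets change this. A seller who faces a budgeted agent wants to offer lotteries, and the odds of the different lotteries must be in the right proportions. A Bayesian incentive compatible (BIC) mechanism needs these proportions only on average over the other agents' types. A dominant strategy incentive compatible (DSIC) mechanism needs them at every profile.

Chawla, Malec and Malekian [6] asked how well budgeted problems can be approximated by reducing them to unconstrained ones. They compare DSIC mechanisms with the optimal BIC mechanism, and require both to be ex post individually rational (EPIR). For public budgets they obtain a $2$-approximation to revenue under any downward-closed constraint [6, Theorem 7]. For private budgets they obtain $3(1+e)\approx 11.15$, assuming a matroid constraint, monotone hazard rate (MHR) values, and budgets independent of values [6, Theorem 16]. They leave general distributions open, both for revenue with private budgets and for welfare with public budgets. This paper settles both questions and finds the optimal constants.

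## Our results and techniques

| Objective | Chawla et al. [6] | This paper |
|---|---|---|
| Revenue, public budgets | $2$ | exactly $4/3$ |
| Revenue, private budgets | $3(1+e)$, under the three assumptions above | exactly $e$, under none of them |
| Welfare, public budgets | a constant for MHR values | no constant for general values |
| Welfare, against budgets scaled by $1-\epsilon$ | $1/\epsilon$ | $1/\epsilon$ is optimal |

For the upper bounds we cut each agent's interim allocation into level sets and design a single-agent rule for each. These sets of types can be irregular, and an agent may wish to lie her way into one. Our main tool replaces any such set, without loss of revenue, by the set of types that are willing and able to pay an entry price. The new sets are nested, which makes a dominant strategy implementation possible. For finite supports the result is a polynomial time reduction to finding a maximum weight feasible set.

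For the lower bounds we must rule out all DSIC mechanisms, including those that smooth their allocation by randomizing over feasible sets. We arrange the agents in many layers, so that the identities of the winners in one layer determine the supply in the next. A mechanism that earns a significant amount from one layer is confined, in all later layers, to a small set of histories. It can then no longer smooth the supply that an agent faces. The construction turns single-agent examples into lower bounds, for revenue and welfare alike. The set systems are very large and are not matroids, and we do not determine the best constants for matroids.

**Related work**

Cole and Rao [8] extend results of [6] from MHR to $\alpha$-strongly regular distributions, with factors depending on $\alpha$. Daskalakis, Devanur and Weinberg [9] compute BIC and EPIR mechanisms for private budgets, optimally for one item and within a factor of $3$ for additive bidders. Carbajal and Mu'alem [5] study menu size for one buyer under the same ex post constraints. Feng, Hartline and Li [11] give DSIC multi-unit auctions under interim individual rationality, with constant guarantees for independent budgets under distributional assumptions. Feng and Hartline [10] exhibit a small constant separation between BIC and DSIC welfare for budgeted agents.

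Closest in technique is the work of Alaei, Fu, Haghpanah and Hartline [1], who extend marginal revenue maximization [4] to general preferences. Their mechanisms are in general only BIC. They lose a factor of $e/(e-1)$ for matroids and $O(\log n)$ for downward-closed constraints. From them we take the comparison between an interim rule and an average of single-agent problems with ex ante supply constraints. We also use two other known devices: random payments that deter agents from overstating budgets [2, 3, 9], and the monotone rearrangement theorem of [12, 13].

# 2 Notation and definitions

There are $n$ agents and a downward-closed family $\mathcal S$ of sets of agents that can be served together. A type is a pair $t=(v,B)$, with value $v\ge0$ and budget $B>0$. We write
$$w(t)=\min(v,B).$$
Types are independent across agents. With public budgets, $B_i$ is a known constant and the agent reports any $v\ge 0$. With private budgets, she reports both coordinates, and their joint distribution is arbitrary.

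A mechanism maps reports to a random feasible set and random nonnegative payments. An agent's utility is her expected value less her expected payment, and is $-\infty$ if her payment exceeds her budget with positive probability. *All mechanisms in this paper are EPIR and budget feasible:* an agent who reports $t$ pays nothing when she is not served, and at most $w(t)$ when she is. We write $\mathcal R^M$ for the expected revenue of $M$. Appendix B treats the variant in which affordability depends only on the expected price conditional on service.

Our constructions use limits and suprema of Borel families. They are therefore universally measurable, and we do not discuss measurability further.

**Definition 1.** A *sound rule* on a set $A$ of types is a pair of functions $x:A\to[0,1]$ and $p:A\to[0,\infty)$ such that, for all $t=(v,B)$ and $t'$ in $A$,
$$p(t)\le w(t)x(t),\qquad\text{and}\qquad vx(t)-p(t)\ge vx(t')-p(t')\ \text{ if } w(t')\le w(t).$$
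Its revenue is $\mathrm E[p(t)\mathbf 1_A(t)]$.

Type $t$ can always afford a report $t'$ with $w(t')\le w(t)$. Hence the interim rule of an agent in a BIC mechanism is sound. So is her rule in a DSIC mechanism when the other reports are fixed. Soundness is preserved by restricting the domain, and by scaling $x$ and $p$ together as long as $x\le1$.

**Quantiles**

Given a report $t$, draw its *quantile* $u$ uniformly from the interval $[\Pr[w>w(t)],\ \Pr[w\ge w(t)]]$. For a truthful agent $u$ is uniform on $[0,1]$. For $q\in(0,1]$ let $T(q)=\max\{z:\Pr[w\ge z]\ge q\}$. For every report,
$$w(t)>T(q)\ \Rightarrow\ u<q,\qquad\qquad w(t)<T(q)\ \Rightarrow\ u\ge q. \tag{1}$$

# 3 Maximizing revenue

We first show how to impose an entry price on a single agent, and how to combine the resulting offers across agents. We then apply these tools to public and to private budgets.

## 3.1 Single agent settings with an entry price

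**Lemma 1.** *Let $(x,p)$ be sound on $A$ and let $T\ge0$. There is a single-agent mechanism for reports with $w\ge T$, with allocation $\tilde x$ and expected payment $\tilde p$, such that:*

*(a) $\tilde p(t)\ge p(t)$ if $t\in A$ and $w(t)\ge T$;*

*(b) $\tilde p(t)\ge p(t')$ if $t'\in A$ and $w(t')\le T\le w(t)$;*

*(c) for every $\beta\in[0,1]$, it is truthful to run the mechanism always when the report has $w>T$, with probability $\beta$ when $w=T$, and never when $w<T$.*

*Proof.* For $t\in A$ put $\ell_t(z)=zx(t)-p(t)$ and $m_t=\max(w(t),T)$, so that $\ell_t(m_t)\ge0$. We generate a family of lines, each carrying a tag. Start with the zero line, tagged $T$. Whenever a line $\ell$ of the family has tag at most $m_t$ and slope at most $x(t)$, add its *child*
$$z\mapsto \min\{\ell(m_t),\ell_t(m_t)\}+x(t)(z-m_t),$$
with tag $m_t$. For $b\in[T,\infty]$ let $U_b$ be the supremum of the lines with tag at most $b$.

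By induction, every line has slope in $[0,1]$ and is nonnegative at its tag. A child lies below $\ell_t$ everywhere, and below its parent to the left of $m_t$. Passing from a line to its ancestors, we see that $U_b$ is a finite convex function with
$$U_b(z)=0\ \text{ for } z\le T,\qquad U_b(z)=U_z(z)\ \text{ for } T\le z\le b. \tag{2}$$
Moreover, for $t\in A$, $m=m_t$ and $z\ge m$,
$$U_m(z)\ge\min\{U_m(m),\ell_t(m)\}+x(t)(z-m). \tag{3}$$
To see this, take any line $\ell$ with tag at most $m$. Either $\ell$ is steeper than $\ell_t$, or it has a child by $t$. In both cases (3) holds with $\ell(m)$ in place of $U_m(m)$. Now take the supremum over $\ell$.

*The mechanism.* For a report $t=(v,B)$ with $w=w(t)\ge T$, let $L_t(z)=z\tilde x(t)-\tilde p(t)$ be the right tangent to $U_w$ at $v$. It is a pointwise limit of lines with tags at most $w$: take lines within $k^{-2}$ of $U_w$ at $v+1/k$, and let $k\to\infty$. Therefore $L_t(T)\le0\le L_t(w)$, that is,
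$$T\tilde x(t)\le\tilde p(t)\le w\tilde x(t). \tag{4}$$
Serve the agent with probability $\tilde x(t)$. When she is served, charge her either $w$ or $0$, with probabilities that make her expected payment $\tilde p(t)$.

*Part (a).* Here $m_t=w$. Suppose first that $\ell_t(w)\ge U_w(w)$. Then (3) and convexity give $\tilde x(t)\ge x(t)$, and
$$\tilde p(t)=w\tilde x(t)-L_t(w)\ge wx(t)-\ell_t(w)=p(t).$$
Otherwise (3) gives $U_w\ge\ell_t$ on $[w,\infty)$. Every line with tag at most $w$ is zero or lies below some $\ell_{t'}$ with $w(t')\le w$, so soundness gives $U_w(v)\le\ell_t(v)$. Thus $U_w(v)=\ell_t(v)$ and $\tilde x(t)\ge x(t)$. It follows that $\tilde p(t)=v\tilde x(t)-U_w(v)\ge p(t)$.

*Part (b).* Here $m_{t'}=T$. By (2) and (3), $U_w(T)=0$ and $U_w(z)\ge x(t')(z-T)$ for $z\ge T$. So $\tilde x(t)\ge x(t')$, and (4) gives $\tilde p(t)\ge Tx(t')\ge p(t')$.

*Part (c).* Let the true type be $(v,B)$, with $w=\min(v,B)$. If $v\le T$, no report gives positive utility, by (4). So assume $v>T$, and consider a report $t'$ that is served with positive probability.

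If $\tilde p(t')>0$, the report is affordable only when $w(t')\le B$. In that case
$$L_{t'}(v)\le U_B(v)=U_w(v),$$
and the right side is the utility of the truthful report when the mechanism is run. The mechanism is also run at least as often on the truthful report, since either $w>T$, or $B=T=w=w(t')$.

If $\tilde p(t')=0$, then $T=0<w$ by (4). By (2), $U_w(0)=0$ and $U_w(w)=U_\infty(w)\ge w\tilde x(t')$. Convexity gives $U_w(v)\ge v\tilde x(t')$, so this report does not help either. □

With public budgets the random charge is unnecessary, since every report has $w\le B$.

A *$q$-offer* runs a mechanism from Lemma 1, with entry price $T(q)$, exactly when the agent's quantile satisfies $u<q$. A $0$-offer does nothing. By (1) and Lemma 1(c), offers are truthful.

**Lemma 2.** *If $(x,p)$ is sound on $A$ and $\Pr[A]\le q$, then some $q$-offer earns at least the revenue of $(x,p)$.*

*Proof.* Assume $q>0$, apply Lemma 1 with $T=T(q)$, and let $G$ be the event $u<q$. On $A\cap G$ we have $\tilde p\ge p$ by (a). On $A\setminus G$ we have $w\le T$. So by (b), every value of $p$ on $A\setminus G$ is at most every value of $\tilde p$ on $G\setminus A$. Finally, $\Pr[A\setminus G]\le\Pr[G\setminus A]$ because $\Pr[G]=q$. □

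## 3.2 From one agent to many

Fix a BIC mechanism $M$ with interim rules $(X_i,P_i)$. For $s\in(0,1)$ and $u\in[0,1]$ define
$$q_i(s)=\Pr[X_i>s],\qquad X_i^*(u)=\int_0^1\mathbf 1[q_i(s)>u]\,ds.$$
Thus $X_i^*$ is the decreasing rearrangement of $X_i$. Let $\mathcal P$ be the convex hull of the indicator vectors of $\mathcal S$. The next lemma is essentially due to Gutmann et al. [13] and Gershkov et al. [12]. Appendix A contains a proof.

**Lemma 3.** *There is a map $y:[0,1]^n\to\mathcal P$ such that each $y_i$ is non-increasing and right-continuous in $u_i$, vanishes at $u_i=1$, and satisfies $\mathrm E_{\mathbf u_{-i}}[y_i(\mathbf u)]=X_i^*(u_i)$.*

A *plan* for agent $i$ assigns to each level $s\in(0,1)$ a possibly random sound rule on a subset of $\{X_i>s\}$. Its *worth* is the expected revenue of that rule when $s$ is uniform.

**Lemma 4.** *Given a plan for each agent, there is a DSIC mechanism whose revenue is at least the total worth of the plans.*

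*Proof.* For agent $i$, draw $s$ uniformly, put $Q_i=q_i(s)$, and convert the planned rule into a $Q_i$-offer $O_i$ by Lemma 2. The expected revenue of $O_i$ is at least the worth of the plan, and $\Pr[Q_i>z]=X_i^*(z)$.

For each $\mathbf u_{-i}$ define a new law $\nu_i(\mathbf u_{-i})$ for the pair $(Q_i,O_i)$. First draw $Q_i$ with $\Pr[Q_i>z]=y_i(z,\mathbf u_{-i})$. Then draw $O_i$ from its original conditional law given $Q_i$, offering nothing where that law is undefined. By Lemma 3, the average of $\nu_i(\mathbf u_{-i})$ over uniform $\mathbf u_{-i}$ is the original law.

The mechanism computes quantiles $\mathbf u$ from the reports and draws a set $S\in\mathcal S$ with marginals $y(\mathbf u)$. For each $i\in S$ it draws $(Q_i,O_i)$ from $\nu_i(\mathbf u_{-i})$ conditioned on $Q_i>u_i$, and runs $O_i$. It serves a subset of $S$, so it is feasible.

The events $i\in S$ and $Q_i>u_i$ both have probability $y_i(\mathbf u)$, and an offer does nothing when $Q_i\le u_i$. Hence agent $i$'s outcome is distributed as if her offer were drawn from $\nu_i(\mathbf u_{-i})$ with no conditioning. This law does not depend on her report, so the mechanism is DSIC. Averaging over $\mathbf u_{-i}$ gives the revenue bound. □

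It remains to find good plans. We do so for one agent at a time, and drop the index $i$.

## 3.3 Public budgets

**Lemma 5.** *An agent with a public budget has a plan of worth at least $\frac34\mathrm E[P]$.*

*Proof.* Let $\bar x=\sup X$. For $s<\bar x$ let $A_s=\{v:X(v)>s\}$ and $\tau(s)=\inf A_s$. By Myerson's characterization [14], $X$ is non-decreasing and $P(v)=\int_0^{X(v)}\tau(s)\,ds$. Together with $P\le BX$, this gives
$$\mathrm E[P]=\int_0^{\bar x}\tau(s)q(s)\,ds,\qquad \int_0^{\bar x}(\tau-B)^+\le\Delta:=\int_0^{\bar x}(B-\tau)^+ .$$
At a level with $\tau(s)\le B$, the fixed price $\tau(s)$ is sound on $A_s$ and earns that level's full contribution $\tau(s)q(s)$. This settles the case $\Delta=0$.

If $\Delta>0$, we pair the expensive levels with cheap ones. Take levels $s_1,s_2$ with $\tau_1=\tau(s_1)<B<\tau_2=\tau(s_2)$, and define $\alpha$ by
$$(1-\alpha)\tau_1+\alpha\tau_2=B.$$
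Give the pair density $(\tau_2-\tau_1)/\Delta$, and split this between $s_1$ and $s_2$ in the proportions $1-\alpha$ and $\alpha$. Each expensive level receives total density $1$. Each cheap level receives $\int(\tau-B)^+/\Delta\le1$. On the density left over we use the fixed price $\tau(s)$.

Per unit of density, the pair contributes $a+b$ to $\mathrm E[P]$, where
$$a=(1-\alpha)\tau_1q(s_1),\qquad b=\alpha\tau_2q(s_2).$$
At level $s_2$ we use the fixed price $B$ on $A_{s_2}$, which earns $Bq(s_2)\ge b$. At level $s_1$ we use the fixed price $\tau_1$ with probability $\alpha$. With probability $1-\alpha$ we use the following rule on $A_{s_1}$:
$$x=(1-\alpha)+\alpha\mathbf 1_{A_{s_2}},\qquad p=(1-\alpha)\tau_1+\alpha\tau_2\mathbf 1_{A_{s_2}}.$$
This rule is sound. Its prices conditional on service are $\tau_1$ and $B$, and the value indifferent between its two options is $\tau_2$. It earns $a+b$.

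The pair therefore contributes at least
$$(1-\alpha)\bigl[\alpha\tau_1q(s_1)+(1-\alpha)(a+b)\bigr]+\alpha b=(1-\alpha+\alpha^2)(a+b)\ge\tfrac34(a+b)$$
to the worth. □

## 3.4 Private budgets

With private budgets we use geometric bands with a random offset, a device familiar from online bidding [7].

**Lemma 6.** *Every agent has a plan of worth $\mathrm E[P]/e$.*

*Proof.* At level $s$ use the rule $(X/(es),\,P/(es))$ on the set $\{s<X\le es\}$. It is sound. A type with $X(t)>0$ contributes
$$P(t)\int_{X(t)/e}^{X(t)}\frac{ds}{es}=\frac{P(t)}e,$$
and a type with $X(t)=0$ has $P(t)=0$. □

Lemmas 4, 5 and 6 give our upper bounds.

**Theorem 7.** *For every downward-closed instance and every BIC mechanism $M$, there is a DSIC mechanism with revenue at least $\mathcal R^M/e$. If budgets are public, there is one with revenue at least $\frac34\mathcal R^M$.*

## 3.5 A reduction to unconstrained optimization

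For finite supports, these guarantees can be attained without knowing $M$. For each $T$ in the support of $w_i$, let $\rho_i(T)$ be the largest revenue of a sound rule on the support types with $w_i\ge T$. This is the value of a linear program. Let $\bar\rho_i$ be the least concave function on $[0,1]$ above $(0,0)$ and the points $(\Pr[w_i\ge T],\rho_i(T))$. Let $\psi_i(T)\geq 0$ be its slope on the quantile interval of $T$.

The mechanism $M^*$ has three steps.

1. Round each reported $w_i$ down to a support point, or up to the least one if there is none below it. Select $S\in\mathcal S$ maximizing $\sum_{i\in S}\psi_i(w_i)$, breaking ties in a fixed order.
2. For $i\in S$, find the least support point $T_i$ at which $i$ would be selected.
3. For $i\in S$, apply Lemma 1 to a rule attaining $\rho_i(T_i)$. Run the result on $i$'s report, with entry price $T_i$ and $\beta=1$.

**Theorem 8.** *For finite supports, $M^*$ is DSIC and attains both guarantees of Theorem 7. It runs in polynomial time given an oracle for maximum weight feasible sets.*

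*Proof.* Selection is monotone in $w_i$, and $T_i$ depends only on the other reports. So $M^*$ is DSIC by Lemma 1(c). Selection depends on $w_i$ only through $\psi_i(w_i)$, so $\Pr[w_i\ge T_i]$ is the end of a maximal linear piece of $\bar\rho_i$. Hence $\rho_i(T_i)=\mathrm E_{w_i}[\psi_i(w_i)\mathbf 1[w_i\ge T_i]]$, and Lemma 1(a) gives
$$\mathcal R^{M^*}\ge\mathrm E\Bigl[\max_{S\in\mathcal S}\sum_{i\in S}\psi_i(w_i)\Bigr].$$

Next consider a $q$-offer. Write $T=T(q)$ and $q=(1-\beta)\Pr[w_i>T]+\beta\Pr[w_i\ge T]$. The offer's revenue is the same convex combination of the revenues of $(\tilde x,\tilde p)$ on $\{w_i>T\}$ and on $\{w_i\ge T\}$. That rule is sound, so the offer earns at most $\bar\rho_i(q)$. By Lemmas 2 and 3, the total worth of any plans is at most
$$\sum_i\int_0^1\bar\rho_i(q_i(s))\,ds=\sum_i\int_0^1\bar\rho_i'(u)X_i^*(u)\,du=\mathrm E\Bigl[\sum_i\psi_i(w_i)y_i(\mathbf u)\Bigr]\le\mathcal R^{M^*}.$$
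Now apply Lemmas 5 and 6.

For the running time, note that in Lemma 1 only the highest child by each $t\in A$ matters. These lines can be computed one at a time, in lexicographic order of $(m_t,x(t))$. □

# 4 Limits of dominant strategies

We now show that neither constant can be improved. We first give a general construction, and then apply it to two single-agent examples.

## 4.1 A layered construction

Let $D$ be a distribution on finitely many types with positive values. Fix an objective, either $\mathrm{val}(x,p)=\mathrm E_D[p]$ or $\mathrm{val}(x,p)=\mathrm E_D[vx]$, and define
$$R(q)=\max\{\mathrm{val}(x,p):(x,p)\text{ is sound on the support of }D,\ \mathrm E_D[x]\le q\}.$$

A *lottery* $(x,\pi)$ serves the agent with probability $x$ and charges $\pi$ if she is served. A *menu* assigns to each type a lottery $(X(t),\pi(t))$ with $\pi(t)\le w(t)$, which she weakly prefers to every other assigned lottery that she can afford. We assume that $X$ takes rational values and has maximum $1$. Put
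$$V=\mathrm{val}(X,\pi X),\qquad \bar R=\int_0^1R(\Pr[X>s])\,ds.$$

**Lemma 9.** *For every $0<\gamma<V/\bar R$ there is a downward-closed instance in which some BIC mechanism achieves more than $\gamma$ times the objective of every DSIC mechanism. Each agent's type is obtained by drawing from $D$, independently replacing the value by $0$ with a fixed probability, and scaling value and budget by an agent-specific constant. The BIC mechanism charges only the correspondingly scaled prices $\pi(t)$.*

*Proof.* Let $m\ge2$ be a common denominator of the values of $X$. For $r=1,\dots,m$ let $E_r=\{X\ge r/m\}$ and $q_r=\Pr[E_r]$. Then
$$X=\frac1m\sum_r\mathbf 1_{E_r},\qquad \bar R=\frac1m\sum_rR(q_r).$$

*The instance.* Fix an integer $K$ and a small $\eta>0$. We define layers $1,\dots,K$ of agents and sets $H_0,\dots,H_K$ of *histories*. Let $H_0$ be any set of size $m$.

Given $H_{j-1}$, layer $j$ has one *class* of $N_j$ agents for every $m$-tuple $(h_1,\dots,h_m)$ of distinct histories in $H_{j-1}$. We say that $h_r$ *opens* this class *in position $r$*. Every history opens the same number $n_j$ of classes in each position. The size $N_j\ge1/\eta$ is chosen sufficiently large once $H_{j-1}$ is fixed.

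A history in $H_j$ consists of a parent $h\in H_{j-1}$ and a *selection*. The selection picks $\lceil\eta q_rN_j\rceil$ agents from each class that $h$ opens in position $r$, for every $r$. A set of agents is feasible if it lies in the union of the selections along some chain $h^0,\dots,h^K$, where each $h^{j-1}$ is the parent of $h^j$.

An agent in layer $j$ draws a type from $D$, and her value is replaced by $0$ with probability $1-\eta$. Her value and budget are then multiplied by $\sigma_j=1/(\eta mn_jN_j)$. Below, $t_i$ denotes her type before this scaling.

*A BIC mechanism.* Choose $h^0$ uniformly and extend it layer by layer. In a class opened in position $r$, call an agent *eligible* if her type is in $E_r$. Select the required number of agents, giving priority to eligible ones and breaking ties uniformly. By symmetry, $h^j$ is uniform on $H_j$.

For large $N_j$, an eligible agent is selected with probability at least $1-\eta$, by the law of large numbers. Serve each selected eligible agent with the probability that makes her overall chance exactly $1-\eta$, and charge her $\sigma_j\pi(t_i)$ if served. A report outside the support is treated as a support type whose lottery is the best affordable one for that report, where types of value $0$ get the empty lottery.

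The interim allocation in layer $j$ is $(1-\eta)mX(t)/|H_{j-1}|$. So each agent faces the original menu with all probabilities scaled by one constant, and the mechanism is BIC. Each layer contributes $(1-\eta)V$ to the objective.

*A bound for DSIC mechanisms.* In the linear program for $R(q_r)$, dualize the constraints $\mathrm E_D[x]\le q_r$ and $x\le1$. The remaining constraints define a cone. By strong duality there are $\lambda_r\ge0$ and a function $a_r\ge0$ such that
$$R(q_r)=\lambda_rq_r+\mathrm E_D[a_r],\qquad \mathrm{val}(x,p)\le\mathrm E_D[\varphi_rx]\ \text{ for all sound }(x,p),$$
where $\varphi_r=\lambda_r+a_r$. The inequality also holds for $\varphi_0(t)=v$. Set all $\varphi_r$ and $a_r$ to zero on types of value $0$. Let $C$ bound $\varphi_0,\dots,\varphi_m$. It does not depend on $K$ or $\eta$.

Given the type profile, call a history in $H_j$, $j\ge1$, *rich* if the agents in its selection have total scaled value at least $\sqrt\eta$. A fixed selection has at most $2\eta mn_jN_j$ agents, so its expected total value is at most $2C\eta$. By Markov's inequality the history is rich with probability at most $2C\sqrt\eta$.

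Call a history *marked* if it or one of its ancestors is rich. The fraction $\mu_j$ of marked histories in $H_j$ satisfies
$$\mathrm E[\mu_j]\le2CK\sqrt\eta. \tag{5}$$

For an agent $i$ in class $(h_1,\dots,h_m)$, let $r(i)$ be the least $r$ for which $h_r$ is marked, or $0$ if there is none. This index depends only on types in earlier layers. In a DSIC mechanism, agent $i$'s rule is sound for each fixed $\mathbf t_{-i}$, so we may apply the inequality for $\varphi_{r(i)}$ to it. The mechanism's objective is therefore at most
$$\mathrm E\Bigl[\sum_{j=1}^K\sigma_j\sum_{i\text{ served in layer }j}\varphi_{r(i)}(t_i)\Bigr]. \tag{6}$$

We bound the sum in (6) for every chain $h^0,\dots,h^K$. Consider layer $j$. Call a class opened by $h^{j-1}$ *spoiled* if one of its other $m-1$ histories is marked. The fraction of opened classes that are spoiled is at most
$$(m-1)\,\mu_{j-1}\frac{|H_{j-1}|}{|H_{j-1}|-1}\le m\mu_{j-1}.$$
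Each of the $mn_j$ opened classes contributes at most $2C/(mn_j)$. So the spoiled classes contribute at most $2Cm\mu_{j-1}$. For the unspoiled classes there are two cases.

- **$h^{j-1}$ is marked.** In a class opened in position $r$ we have $r(i)=r$, so the class contributes at most
$$\frac1{mn_j}\cdot\frac{\lambda_r\lceil\eta q_rN_j\rceil+\sum_{i\in\text{class}}a_r(t_i)}{\eta N_j}.$$
The second factor converges in mean to $R(q_r)$ as $N_j\to\infty$. Let $\xi_j$ be its largest deviation from $R(q_r)$, over all $r$ and all classes of the layer. The number of classes does not depend on $N_j$, so we may assume $\mathrm E[\xi_j]\le\eta$. The unspoiled classes contribute at most $\bar R+\xi_j$.

- **$h^{j-1}$ is unmarked.** Then $r(i)=0$, so the unspoiled classes contribute at most the total value of the selection. This is below $\sqrt\eta$ unless $h^j$ is rich, and it is always at most $2C$. Along a chain, at most one rich history has an unmarked parent.

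Summing over the layers and using (5), we bound (6) by
$$K\bigl(\bar R+\eta+\sqrt\eta+4C^2mK\sqrt\eta\bigr)+2C.$$
The BIC mechanism achieves $K(1-\eta)V$. Take $K$ large and then $\eta$ small. □

## 4.2 Public budgets

**Lemma 10.** *For revenue, there are menus with a public budget for which $V/\bar R$ comes arbitrarily close to $4/3$ or exceeds it.*

*Proof.* Let $B=1$ and $0<\delta<1$. The value is $\delta$ with probability $f_1$ and $2-\delta$ with probability $f_2$, where $\delta f_1=2f_2$. Assign the lottery $(\frac12,\delta)$ to the low type and $(1,1)$ to the high type. The high type is indifferent between them, so this is a menu, and $V=2f_2$.

A sound rule has $p_1\le\delta x_1$ and $p_2\le(2-\delta)(x_2-x_1)+\delta x_1$. Its revenue is thus at most $f_2((2-\delta)x_2+2\delta x_1)$, so $R(1)\le(2+\delta)f_2$. Also $R(f_2)\le f_2$, since $w\le1$. Hence $\bar R\le(3+\delta)f_2/2$ and $V/\bar R\ge4/(3+\delta)$. □

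## 4.3 Private budgets

**Lemma 11.** *For revenue, there are menus with independent value and budget for which $V/\bar R$ comes arbitrarily close to $e$ or exceeds it.*

*Proof.* Fix integers $J>d\ge2$, let $\theta=1-1/d$, and let $\Lambda$ be large. For $k=1,\dots,J$ put
$$X_k=\theta^{J-k},\qquad B_k=\Lambda^k,\qquad v_k=d(1-\theta/\Lambda)B_k\in[B_k,\,dB_k].$$
Draw the index of the value and the index of the budget independently, each equal to $k$ with probability $g_k$. Here $g_k^2=c/(B_kX_k)$, and $c$ is the normalizing constant. All $o(1)$ terms refer to $\Lambda\to\infty$ with $J$ and $d$ fixed. Note that $g_{k+1}/g_k=o(1)$.

Offer the lotteries $(X_k,B_k)$. For $k\ge2$ we have $B_kX_k-B_{k-1}X_{k-1}=v_k(X_k-X_{k-1})$. So lottery $\min(k,l)$ is a best affordable choice for type $(v_k,B_l)$, and this assignment is a menu. The diagonal types $(v_k,B_k)$ alone give $V\ge cJ$. With $X_0=0$,
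$$\bar R=\sum_{k=1}^J(X_k-X_{k-1})R(q^k),\qquad q^k=\Bigl(\sum_{l\ge k}g_l\Bigr)^2=(1+o(1))g_k^2.$$

Consider a sound rule with $\mathrm E[x]\le q^k$. An off-diagonal type whose smaller index is $l$ has probability $o(g_l^2)$ and $w\le dB_l$, so it contributes $o(c)$. Let diagonal type $l$ have allocation $x_l$ and payment $B_lz_l$. It contributes $cz_l/X_l$. Soundness gives
$$z_l\le x_l,\qquad z_l\le d(x_l-x_{l-1})+o(1)\quad(l\ge2). \tag{7}$$
For $l<k$ we have $x_l\le q^k/g_l^2=o(1)$. So the revenue is $c\,(\sum_{l\ge k}z_l/X_l+o(1))$. In particular, $R(q^k)\le c\,(d/X_k+o(1))$ for every $k$.

For $k\le J-d+1$ we can do better. Combine the two bounds in (7) with weights $1-\kappa_l$ and $\kappa_l$, where $\kappa_l=\min\{1,(l-k)/(d-1)\}$. In the resulting bound on $\sum_{l\ge k}z_l/X_l$, the coefficient of $x_J$ is $d/X_J$. For $k\le l<J$ the coefficient of $x_l$ is
$$\frac{1-(d-1)(\kappa_{l+1}-\kappa_l)}{X_l},$$
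which is $0$ for $l<k+d-1$ and $1/X_l$ afterwards. These coefficients are nonnegative and sum to $d/X_{k+d-1}$. Hence
$$R(q^k)\le c\,\bigl(d\theta^{d-1}/X_k+o(1)\bigr).$$

Since $X_k-X_{k-1}=X_k/d$ for $k\ge2$, we get $\bar R\le c\,(J\theta^{d-1}+2d+o(1))$. Let $\Lambda$, then $J$, then $d$ tend to infinity, and use $\theta^{d-1}\to1/e$. □

The transformation in Lemma 9 preserves public budgets, and it preserves independence of value and budget. Together with Theorem 7, Lemmas 9, 10 and 11 prove our main result.

**Theorem 12.** *Over all downward-closed instances, the supremum of the ratio between optimal BIC revenue and optimal DSIC revenue is exactly $4/3$ for public budgets and exactly $e$ for private budgets. It remains $e$ when every agent's budget is independent of her value.*

# 5 Maximizing welfare

For public budgets, Chawla et al. [6, Theorem 18] give a DSIC mechanism that obtains an $\epsilon$ fraction of the optimal welfare under budgets $(1-\epsilon)\mathbf B$. Lemma 9 shows that this tradeoff is the best possible.

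**Theorem 13.** *Let $0<\epsilon<1$ and $0<\gamma<1/\epsilon$. There is a downward-closed instance with public budgets, and a BIC mechanism that never charges agent $i$ more than $(1-\epsilon)B_i$, whose welfare exceeds $\gamma$ times that of every DSIC mechanism for the full budgets. In particular, DSIC mechanisms give no constant approximation to the optimal BIC welfare.*

*Proof.* Choose a rational $a\in(\epsilon,1)$ with $\gamma<1/a$, and let $B=1$. For small $f$, the value is $v_2=1/f^2$ with probability $f$, and otherwise it is $v_1=(1-\epsilon)/(1-a)>1$. Assign the lottery $(a,0)$ to the low type and $(1,1-\epsilon)$ to the high type. The low type is indifferent between them, so this is a menu, and its welfare is $V\ge1/f$.

Both types have $w=1$. So a sound rule satisfies $v_1x_1\ge v_1x_2-p_2\ge(v_1-1)x_2$. This gives $x_2\le\kappa\,\mathrm E[x]$, where $\kappa=v_1/(v_1-1)$. Therefore $R(f)\le\kappa+v_1$, while $R(1)\le1/f+v_1$. We obtain
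$$\bar R=aR(1)+(1-a)R(f)\le a/f+\kappa+v_1.$$
For small $f$ we have $V/\bar R>\gamma$, and Lemma 9 applies. □

# A Monotone allocations

*Proof of Lemma 3.* We follow [12, 13]. Given $\mathbf u$, independently draw each $t_i$ from its prior conditioned on $X_i(t_i)=X_i^*(u_i)$, and run $M$. Since $X_i^*(u_i)$ has the law of $X_i$, this gives a $\mathcal P$-valued rule whose $i$th marginal is $X_i^*$ almost everywhere.

Average this rule over the cubes of a grid of side $2^{-k}$. Among the $\mathcal P$-valued rules that are constant on the cubes and have the same marginals as this average, take one, $y$, of least $L^2$ norm.

Suppose that $y_i(a,z)<y_i(b,z)$ for grid intervals $a<b$ of agent $i$ and a cell $z$ of the other agents. The $i$th marginal is non-increasing, so $y_i(a,z')>y_i(b,z')$ for some $z'$. Move the vectors $y(a,z)$ and $y(b,z)$ slightly toward each other, preserving their sum. Do the same for $y(a,z')$ and $y(b,z')$, choosing the amounts so that the changes to the $i$th marginal cancel. All marginals are preserved and the norm decreases, a contradiction. So each $y_i$ is non-increasing in $u_i$.

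Take a weak $L^2$ limit along a subsequence as $k\to\infty$. It has marginals $X_i^*$ and lies in $\mathcal P$ almost everywhere. Extend it by zero outside the unit cube, and average it over the boxes $\mathbf u+[0,1/k]^n$. These averages lie in $\mathcal P$ and are monotone in the required sense at every $\mathbf u$.

Now take their coordinatewise lower limit as $k\to\infty$, and replace each coordinate $y_i$ by its right limit in $u_i$. The result lies in $\mathcal P$, because $\mathcal P$ is closed and downward closed. By Lebesgue's differentiation theorem it agrees with the weak limit almost everywhere. Its marginals equal $X_i^*$ everywhere, since both are right-continuous. □

# B Mechanisms without random payments

In the model of [5], a report with allocation $x$ and expected payment $p$ is affordable whenever $p\le Bx$. The seller then cannot test a budget by charging at random. For finite supports, Theorem 12 holds in this model too.

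The lower bounds are unchanged. The BIC mechanism of Lemma 9 uses fixed prices, and DSIC mechanisms still give sound rules.

For the upper bounds, strengthen Definition 1 by requiring the incentive inequality whenever $p(t')\le Bx(t')$. Interim rules satisfy this condition, and it is preserved by restriction and scaling. For public budgets it holds for the rules of Lemma 5.

In place of the mechanism of Lemma 1, offer the lotteries
$$\bigl(x(t),\ \max\{T,\,p(t)/x(t)\}\bigr),\qquad t\in A,\ x(t)>0,$$
and break the agent's ties toward higher expected payments. This is truthful, and no type with $w<T$ buys.

If the price of a type's own lottery was not raised, that lottery remains optimal for her, so she pays at least as much as before. Moreover, if $(x,T)$ is on offer, then every type with $w\ge T$ pays at least $Tx$. For $v>T$ this is because any lottery she weakly prefers has probability at least $x$, and for $v=T$ it follows from the tie-breaking rule.

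These two facts give parts (a) and (b) of Lemma 1. The proof of Theorem 8 uses part (c) only with $\beta=1$, so its revenue guarantees carry over. We make no claim about running time in this model, since $\rho_i(T)$ is no longer given by a linear program.
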